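# A short proof of global existence for systems of quasilinear wave equations in four space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Morgan proved small-data global existence for multiple-speed systems $\Box u=Q(u,\partial u,\partial^2u)$ outside a star-shaped obstacle in $\mathbb R^4$, when $Q$ vanishes to second order and has no $u^2$ terms. We give a short proof based on one multiplier identity and one explicit formula. The formula writes an arbitrary source as a divergence plus a harmless remainder. The proof needs no scaling vector field, no weighted Strichartz estimate, and no decomposition relative to the light cones.

## 1. Introduction

Let $\mathcal K\subset\mathbb R^4$ be compact and star-shaped with respect to the origin, with smooth boundary. We allow $\mathcal K=\emptyset$. Put $\mathcal D=\mathbb R^4\setminus\mathcal K$. Let $c=\operatorname{diag}(c_1,\dots,c_M)$ with all $c_I>0$, and let $\Box=\partial_t^2-c^2\Delta$. For $u:[0,\infty)\times\mathcal D\to\mathbb R^M$, consider

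$$
\begin{cases}
\Box u=A(u,\partial u)+B^{\alpha\beta}(u,\partial u)\,\partial_\alpha\partial_\beta u,\\
u|_{\partial\mathcal K}=0,\qquad (u,\partial_tu)|_{t=0}=(f,g).
\end{cases}
\tag{1}
$$

Here $\partial=(\partial_0,\dots,\partial_4)=(\partial_t,\nabla)$. Repeated Greek indices are summed from $0$ to $4$, and repeated Latin indices from $1$ to $4$. We assume:

- $A$ is smooth, vanishes to second order at the origin, and satisfies $\partial_u^2A(0,0)=0$.
- The $B^{\alpha\beta}=B^{\beta\alpha}$ are smooth, symmetric $M\times M$ matrices that vanish at the origin.

Smoothness is always meant up to the boundary. Smooth data are *compatible* if all the functions $\partial_t^ju(0,\cdot)$, computed formally from (1), vanish on $\partial\mathcal K$.

**Theorem 1.** *Fix an integer $m\ge8$ and $R_0>0$. There is $\varepsilon_0>0$ with the following property. If $f,g$ are smooth, compatible, supported in $\{|x|<R_0\}$, and*

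$$
\varepsilon:=\|f\|_{H^{m+1}(\mathcal D)}+\|g\|_{H^m(\mathcal D)}\le\varepsilon_0,
$$

*then (1) has a unique global smooth solution.*

This contains the main theorem of Metcalfe and Morgan [MM], which assumes smallness in $H^N\times H^N$ with $N\ge12$.

### Previous results

Hörmander [H] proved the result for scalar equations without an obstacle. Metcalfe and Sogge [MS4] proved it for scalar equations outside a star-shaped obstacle. Both use the identity $u\,\partial u=\frac12\partial(u^2)$, which has no analogue for $u^J\partial u^K$.

To my knowledge, [MM] contains the only previous proof for systems. It controls the undifferentiated solution through the weighted Strichartz estimate

$$
\||x|^{-3/4}w\|_{L^2_tL^2_x}\lesssim\||x|^{-5/4}\Box w\|_{L^1_tL^1_rL^2_\omega}
$$

of [FW, HMSSZ], stated here for zero data. Applied directly to $u\,\partial u$, this calls for $\||x|^{-1/2}\partial u\|_{L^2_tL^2_x}$, which diverges even for free waves.

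To overcome this, [MM] commutes with $t\partial_t+r\partial_r$ and splits space-time into two regions. Well inside the light cones it uses flat and perturbed versions of a lemma from [MTT]. Elsewhere it uses a slowly growing $L^2$ bound based on [DMSZ]. It also needs separate estimates for compactly supported sources and for divergence-form sources, as well as the higher-order local energy estimate of [MS3]. The later three-dimensional analogue [MR] also relies on estimates from [MTT].

### What is new

The new ingredient is Lemma 3. To estimate a wave on the ball of radius $R$, we write its source as

$$
F=\operatorname{div}\Big(\frac{x}{|x|}\,\Phi\Big)+\frac{\Phi}{R}.
$$

This is an ordinary differential equation for $\Phi$ along rays, and we solve it explicitly. On that ball, the local energy estimate treats a factor $1/R$ exactly like a derivative. Thus every source can be handled as if it were in divergence form.

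The resulting bound lets us estimate the factor $\partial u$ in $u\,\partial u$ by the energy alone. A single bootstrap then proves the theorem, and none of the estimates quoted above is assumed. We also treat the full nonlinearity, including terms such as $u^3$, whereas [MM] writes out only the quadratic part.

The other ideas are known. Lemma 2 is the local energy estimate of Morawetz [Mo], in the form developed in [St, MS1]. We include its proof. Combining such estimates with Klainerman's decay in $|x|$ [Kl] is the method of Keel, Smith and Sogge [KSS1]. The use of divergence-form sources comes from [H, MS4].

## 2. Notation and standard facts

Rescaling $(t,x)$ preserves the hypotheses. We therefore assume that $\mathcal K$ and the supports of the data lie in $\{|x|<1\}$.

Write $x=r\omega$ with $\omega\in\mathbb S^3$, and put $\langle r\rangle=(1+r^2)^{1/2}$ and $\mathcal D_R=\mathcal D\cap\{r<R\}$. The letter $\lambda$ ranges over $1,2,4,\dots$. Set $\mathcal A_1=\mathcal D_1$, and $\mathcal A_\lambda=\{\lambda/2\le r<\lambda\}$ for $\lambda\ge2$.

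We work on a time interval $[0,T]$, and $L^2L^2(E)$ means $L^2([0,T]\times E)$. Implicit constants never depend on $T$. Put

$$
Dw=|\partial w|+\langle r\rangle^{-1}|w|.
$$

The usual local energy norms are

$$
\begin{aligned}
\|w\|_{LE}&=\sup_{t\le T}\|Dw(t)\|_{L^2(\mathcal D)}+\sup_{R\ge1}R^{-1/2}\|Dw\|_{L^2L^2(\mathcal D_R)},\\
\|F\|_{LE^*}&=\sum_\lambda\lambda^{1/2}\|F\|_{L^2L^2(\mathcal A_\lambda)}.
\end{aligned}
$$

For the undifferentiated solution and its source we use

$$
\begin{aligned}
\|w\|_Y&=\sup_{R\ge1}R^{-3/4}\|w\|_{L^2L^2(\mathcal D_R)},\\
\|F\|_{Y_1}&=\sup_{R\ge1}R^{-3/4}\Big\|\int_1^R\|F(t,r\,\cdot)\|_{L^2(\mathbb S^3)}\,r^3\,dr\Big\|_{L^2(0,T)}.
\end{aligned}
$$

Let $Z$ denote any of the fields $\partial_\alpha$ and $x_i\partial_j-x_j\partial_i$. We write $Z^\mu$ for a product of $|\mu|$ of them, in any order, and $Z^{\le j}w$ for the collection of all $Z^\mu w$ with $|\mu|\le j$. Each $Z$ commutes with $\Box$, and $[Z,\partial_\alpha]$ is a constant linear combination of the $\partial_\beta$.

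Besides Hardy's inequality and existence and uniqueness for linear wave equations, we use three standard facts.

**Sobolev inequalities.** If $w$ is smooth and has bounded support, then at each fixed time

$$
\|w(r\,\cdot)\|_{L^\infty(\mathbb S^3)}\lesssim\|Z^{\le2}w(r\,\cdot)\|_{L^2(\mathbb S^3)}\qquad(r\ge1),
\tag{2}
$$

$$
\|w\|_{L^\infty(\mathcal A_\lambda)}\lesssim\lambda^{-3/2}\|Z^{\le3}w\|_{L^2(\mathcal A_\lambda)},
\tag{3}
$$

$$
\|\langle r\rangle w\|_{L^\infty(\mathcal D)}\lesssim\|DZ^{\le2}w\|_{L^2(\mathcal D)}.
\tag{4}
$$

Indeed, (2) is the embedding $H^2(\mathbb S^3)\subset L^\infty$. On $\mathcal D_1$, both (3) and (4) follow from $H^3\subset L^\infty$. For $r\ge1$, (3) follows from (2) and the embedding $H^1\subset L^\infty$ on a unit interval in $r$, since $dx=r^3\,dr\,d\omega$. For (4), combine (2) with

$$
\|v(r\,\cdot)\|_{L^2(\mathbb S^3)}\le\int_r^\infty\|\partial_rv(s\,\cdot)\|_{L^2(\mathbb S^3)}\,ds\le r^{-1}\|\nabla v\|_{L^2(\mathcal D)}.
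$$

**Elliptic regularity** [GT, Chapter 8]. Fix $l\ge0$ and $1\le R<R'$. If $\phi$ is smooth and vanishes on $\partial\mathcal K$, then

$$
\|\phi\|_{H^{l+2}(\mathcal D_R)}\le C_{l,R,R'}\big(\|\Delta\phi\|_{H^l(\mathcal D_{R'})}+\|\phi\|_{H^1(\mathcal D_{R'})}\big).
\tag{5}
$$

**Local existence.** *Let $m\ge8$. There is $\eta>0$ such that, for data as in Theorem 1 with $\varepsilon\le\eta$, problem (1) has a smooth solution on a maximal interval $[0,T^*)$. Its support is bounded on each $[0,T]$ with $T<T^*$. If $T^*<\infty$, then either $|u|+|\partial u|+|\partial^2u|$ exceeds $\eta$ somewhere, or $\|u(t)\|_{H^{m+1}}+\|\partial_tu(t)\|_{H^m}$ is unbounded on $[0,T^*)$.*

This is the classical local theory obtained by the energy method; see [Ka] and [KSS2, §9]. The latter is written for single-speed systems in three dimensions. Its proof applies to symmetric multiple-speed systems in higher dimensions, as noted in [MS2, Theorem 6.1], from which we take the index $m+1\ge9$. The condition on $\partial_u^2A$ plays no role in it.

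## 3. The local energy estimate

Let $h^{\alpha\beta}(t,x)=h^{\beta\alpha}(t,x)$ be smooth symmetric matrices with bounded first derivatives. Put

$$
Pw=\Box w-\partial_\alpha(h^{\alpha\beta}\partial_\beta w).
$$

**Lemma 2.** *There is $\delta_0>0$ such that the following holds when $|h|\le\delta_0$. If $w$ is smooth on $[0,T]\times\mathcal D$, decays rapidly in $x$ together with its derivatives, and vanishes on $\partial\mathcal K$, then*

$$
\|w\|_{LE}\lesssim\|\partial w(0)\|_{L^2}+\|Pw\|_{LE^*}+\big\|(|h|+|\partial h|)\,Dw\big\|_{LE^*}.
$$

*Proof.* Write $Pw=\partial_\alpha(a^{\alpha\beta}\partial_\beta w)$ and $\mathcal L=a^{\alpha\beta}\partial_\alpha w\cdot\partial_\beta w$. For $R\ge1$ and a large constant $\Lambda$, set

$$
\rho=(R^2+r^2)^{1/2},\qquad X=X^\alpha\partial_\alpha=\Lambda\partial_t+\frac{x\cdot\nabla}{\rho},\qquad q=\frac3{2\rho}.
$$

The product rule and the symmetries of $a^{\alpha\beta}$ give

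$$
Pw\cdot(Xw+qw)=\partial_\alpha J^\alpha+W,
\tag{6}
$$

where

$$
\begin{aligned}
J^\alpha={}&a^{\alpha\beta}\partial_\beta w\cdot(Xw+qw)-\tfrac12X^\alpha\mathcal L,\\
W={}&-(\partial_\alpha X^\gamma)\,a^{\alpha\beta}\partial_\beta w\cdot\partial_\gamma w+\big(\tfrac12\partial_\gamma X^\gamma-q\big)\mathcal L\\
&-(\partial_\alpha q)\,a^{\alpha\beta}\partial_\beta w\cdot w+\tfrac12(Xa^{\alpha\beta})\,\partial_\alpha w\cdot\partial_\beta w.
\end{aligned}
$$

We integrate (6) over $[0,t]\times\mathcal D$. All the following bounds are uniform in $R$.

*Time slices.* We have

$$
J^0=\tfrac\Lambda2\big(|\partial_tw|^2+|c\nabla w|^2\big)+O\big((1+\Lambda|h|)(Dw)^2\big).
$$

Hardy's inequality, applied to the extension of $w$ by zero, gives $\|Dw\|_{L^2}\lesssim\|\partial w\|_{L^2}$. Fix $\Lambda$ large and then $\delta_0$ small. Then $\int J^0\,dx$ is comparable to $\|Dw\|_{L^2}^2$.

*The boundary.* Let $n$ be the unit normal pointing out of $\mathcal K$. Star-shapedness gives $x\cdot n\ge0$. On $\partial\mathcal K$ we have $w=\partial_tw=0$ and $\partial_jw=n_j\partial_nw$, so $\mathcal L\le0$ there if $\delta_0$ is small. The boundary integrand is therefore

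$$
-n_jJ^j=-\frac{x\cdot n}{2\rho}\,\mathcal L\ge0,
$$

and it may be dropped.

*The interior.* Direct computation gives the following, the first being an inequality of symmetric matrices:

$$
(\partial_jX^k)\ge\frac{R^2}{\rho^3}I,\qquad
\tfrac12\partial_\gamma X^\gamma-q=\frac{R^2}{2\rho^3},\qquad
-\Delta q=\frac3{2\rho^3}+\frac{9R^2}{2\rho^5}.
$$

Let $W_0$ be the expression $W$ with $h=0$. Its third term is $\frac12\nabla q\cdot\nabla|cw|^2$. Integrating this term by parts, we get

$$
\int_{\mathcal D}W_0\,dx\ge\int_{\mathcal D}\Big(\frac{R^2}{2\rho^3}\big(|\partial_tw|^2+|c\nabla w|^2\big)+\frac3{4\rho^3}|cw|^2\Big)dx.
$$

Moreover, $|W-W_0|\lesssim(|h|+|\partial h|)(Dw)^2$ and $|Xw+qw|\lesssim Dw$.

Put $H=|Pw|+(|h|+|\partial h|)Dw$. Cauchy–Schwarz on each $[0,T]\times\mathcal A_\lambda$ gives $\iint H\,Dw\le\|H\|_{LE^*}\|w\|_{LE}$. Hence

$$
\|Dw(t)\|_{L^2}^2+\int_0^t\!\!\int_{\mathcal D}\frac{R^2|\partial w|^2+|w|^2}{\rho^3}
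\lesssim\|\partial w(0)\|_{L^2}^2+\|H\|_{LE^*}\|w\|_{LE}.
$$

On $\mathcal D_R$ we have $R^{-1}\lesssim R^2\rho^{-3}$ and $R^{-1}\langle r\rangle^{-2}\lesssim\langle r\rangle^{-3}$. The last weight is $\rho^{-3}$ for the choice $R=1$. So the supremum of the left side over $t$ and $R$ controls $\|w\|_{LE}^2$, and the lemma follows. ∎

## 4. The estimate for the undifferentiated solution

In this section there is no obstacle.

**Lemma 3.** *Let $w,F,G^\alpha$ be smooth and compactly supported on $[0,T]\times\mathbb R^4$, with $F=0$ for $r\le1$. Suppose that*

$$
\Box w=\partial_\alpha G^\alpha+F,\qquad w=\partial_tw=G^0=0\quad\text{at }t=0.
$$

*Then*

$$
\|w\|_Y\lesssim\|G\|_{LE^*}+\|F\|_{Y_1}.
$$

*Proof.* Fix $R\ge1$ and define

$$
\Phi(t,r\omega)=r^{-3}\int_0^re^{-(r-s)/R}F(t,s\omega)\,s^3\,ds.
$$

This function is smooth, vanishes for $r\le1$, and decays exponentially together with its derivatives. Since $\partial_j(\omega^j\Phi)=r^{-3}\partial_r(r^3\Phi)$, we have

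$$
F=\partial_j(\omega^j\Phi)+R^{-1}\Phi.
\tag{7}
$$

For $1\le s\le\lambda$ we have $\int_s^\lambda e^{-2(r-s)/R}\,dr\le\min(\lambda,R)$. Minkowski's integral inequality therefore gives

$$
\|\Phi(t)\|_{L^2(\mathcal A_\lambda)}\lesssim\lambda^{-3/2}\min(\lambda,R)^{1/2}\int_1^\lambda\|F(t,s\,\cdot)\|_{L^2(\mathbb S^3)}\,s^3\,ds.
$$

Take the $L^2$ norm in $t$, multiply by $\lambda^{1/2}$, and sum over dyadic $\lambda$:

$$
\|\Phi\|_{LE^*}\lesssim\sum_\lambda\lambda^{-1/4}\min(\lambda,R)^{1/2}\,\|F\|_{Y_1}\lesssim R^{1/4}\|F\|_{Y_1}.
\tag{8}
$$

Now solve, with zero Cauchy data,

$$
\Box v^0=G^0,\qquad\Box v^j=G^j+\omega^j\Phi,\qquad\Box v=\Phi.
$$

Then $w=\partial_\alpha v^\alpha+R^{-1}v$. Indeed, both sides solve the same equation by (7), and both have zero data because $\partial_t^2v^0(0)=G^0(0)=0$.

It follows that $|w|\lesssim\sum_\alpha Dv^\alpha+Dv$ for $r<R$. Lemma 2, with $h=0$ and $\mathcal K=\emptyset$, and (8) give

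$$
\|w\|_{L^2L^2(\{r<R\})}\lesssim R^{1/2}\big(\|G\|_{LE^*}+\|\Phi\|_{LE^*}\big)\lesssim R^{3/4}\big(\|G\|_{LE^*}+\|F\|_{Y_1}\big).
$$

The constants do not depend on $R$, so this proves the lemma. ∎

## 5. The a priori estimate

Let $u$ be a smooth solution of (1) on $[0,T]$, with bounded support and with data supported in $\{r<1\}$. Define

$$
U_j=\sum_{|\mu|\le j}\big(|Z^\mu u|+|\partial Z^\mu u|\big),\qquad V_j=\sum_{|\mu|\le j}DZ^\mu u.
$$

Thus $\langle r\rangle^{-1}U_j\le V_j\le U_j$. The bootstrap quantity is

$$
\mathcal E=\mathcal E(T)=\sup_{t\le T}\|V_m(t)\|_{L^2(\mathcal D)}+\|U_m\|_Y.
$$

**Proposition 4.** *Let $m\ge6$. There is $\delta>0$ such that $\mathcal E(T)\le\delta$ implies*

$$
\mathcal E(T)\lesssim\mathcal E(0)+\mathcal E(T)^2.
$$

*Proof.* Put $k=m-3$ and $\kappa=\mathcal E(0)+\mathcal E^2$. Define $P$ using $h^{\alpha\beta}=B^{\alpha\beta}(u,\partial u)$. By (4),

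$$
U_k\lesssim\langle r\rangle^{-1}\mathcal E.
\tag{9}
$$

In particular $|h|+|\partial h|\lesssim U_1\lesssim\delta$, so Lemma 2 applies when $\delta$ is small.

**Step 1. A pointwise bound for all nonlinear terms.** We claim that, for $|\mu|\le m$ and $|\nu|\le m-1$,

$$
|PZ^\mu u|+|Z^\nu\Box u|+(|h|+|\partial h|)\,DZ^\mu u\lesssim\mathcal N:=U_kV_m+U_mV_k.
\tag{10}
$$

This is clear for the third term. For the first, use

$$
PZ^\mu u=Z^\mu\big(A(u,\partial u)\big)+[Z^\mu,h^{\alpha\beta}\partial_\alpha\partial_\beta]u-(\partial_\alpha h^{\alpha\beta})\,\partial_\beta Z^\mu u.
$$

The commutator contains no derivative of $u$ of order $m+2$.

Write $\mathbf u=(u,\partial u)$. By Taylor's formula and the hypotheses, the components of $A$ are finite sums of terms of the schematic forms $b(\mathbf u)\,\mathbf u\,\partial u$ and $b(\mathbf u)\,u\,u\,u$, with $b$ smooth. The entries of $h$ are finite sums of terms $b(\mathbf u)\,\mathbf u$.

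Call a component of $Z^\sigma u$ or of $\partial Z^\sigma u$ a *factor of index $|\sigma|$*, and call the second kind *differentiated*. By the product and chain rules, $PZ^\mu u$ and $Z^\nu\Box u$ are finite sums, with bounded coefficients, of products of at least two factors. In each product:

- every index is at most $m$, and the indices sum to at most $m+1$;
- either some factor is differentiated, or there are at least three factors.

Choose a factor of largest index. Since $2(k+1)>m+1$, all the other factors have index at most $k$, and so are bounded by $U_k\lesssim1$. If the chosen factor is differentiated, the product is $O(V_mU_k)$. If another factor is differentiated, the product is $O(U_mV_k)$. In the remaining case there are at least three factors, and by (9) the product is bounded by a constant times

$$
U_mU_k^2\lesssim U_m\langle r\rangle^{-1}U_k\le U_mV_k.
$$

This proves (10).

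**Step 2. The norms of $\mathcal N$.** Apply (2) and (3) to $Z^\mu u$, $\partial Z^\mu u$ and $\langle r\rangle^{-1}Z^\mu u$ for $|\mu|\le k$. Since $|Z^\sigma\langle r\rangle^{-1}|\lesssim\langle r\rangle^{-1}$, these inequalities bound $U_k$ in terms of $U_m$, and $V_k$ in terms of $V_m$.

From (3) we get

$$
\|\mathcal N(t)\|_{L^2(\mathcal A_\lambda)}\lesssim\lambda^{-3/2}\,\mathcal E\,\|U_m(t)\|_{L^2(\mathcal A_\lambda)}.
$$

From (2) and Cauchy–Schwarz in $r$ we get

$$
\int_1^R\|\mathcal N(t,r\,\cdot)\|_{L^2(\mathbb S^3)}\,r^3\,dr\lesssim\mathcal E\,\|U_m(t)\|_{L^2(\mathcal D_R)}.
$$

The dyadic sum $\sum_\lambda\lambda^{1/2-3/2+3/4}$ converges, and $U_m\lesssim V_m$ on $\mathcal D_4$. Hence

$$
\|\mathcal N\|_{LE^*}+\|\mathcal N\|_{Y_1}+\sup_{t\le T}\|\mathcal N(t)\|_{L^2(\mathcal D_4)}\lesssim\mathcal E^2.
\tag{11}
$$

**Step 3. Near the obstacle.** Time derivatives preserve the boundary condition. So Lemma 2, (10) and (11) give

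$$
\sum_{j\le m}\|\partial_t^ju\|_{LE}\lesssim\kappa.
\tag{12}
$$

We have $c^2\Delta\partial_t^ju=\partial_t^{j+2}u-\partial_t^j\Box u$. For $j\le m-1$ and fixed radii $2\le R<R'\le4$, (5) and (10) therefore give, at each time,

$$
\|\partial_t^ju\|_{H^{m+1-j}(\mathcal D_R)}\lesssim\|\partial_t^{j+2}u\|_{H^{m-1-j}(\mathcal D_{R'})}+\|D\partial_t^ju\|_{L^2(\mathcal D_4)}+\|\mathcal N\|_{L^2(\mathcal D_4)}.
$$

For $j=m$ and $j=m+1$, the left side is directly controlled by $\|D\partial_t^mu\|_{L^2(\mathcal D_4)}$. Iterate the inequality along finitely many increasing radii between $2$ and $4$. Since the fields $Z$ have smooth bounded coefficients on $\mathcal D_2$, we obtain

$$
\|U_m(t)\|_{L^2(\mathcal D_2)}\lesssim\sum_{j\le m}\|D\partial_t^ju(t)\|_{L^2(\mathcal D_4)}+\|\mathcal N(t)\|_{L^2(\mathcal D_4)}.
$$

By (11) and (12),

$$
\sup_{t\le T}\|U_m(t)\|_{L^2(\mathcal D_2)}+\|U_m\|_{L^2L^2(\mathcal D_2)}\lesssim\kappa.
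\tag{13}
$$

**Step 4. Away from the obstacle.** Let $\chi(x)$ be smooth, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. For $|\mu|\le m$ put $w=\chi Z^\mu u$.

The data vanish for $r\ge1$, and (1) can be solved for $\partial_t^2u$. So all derivatives of $u$ vanish on $\{t=0,\ r\ge1\}$, and hence $w$ and $\partial w$ vanish at $t=0$.

The commutator $[P,\chi]$ is a first-order operator with bounded coefficients that vanish outside $\mathcal A_2$. Thus (10) gives

$$
|Pw|+(|h|+|\partial h|)\,Dw\lesssim\mathcal N+\mathbf 1_{\mathcal A_2}U_m.
$$

By (11) and (13), the right side is $O(\kappa)$ in both $LE^*$ and $Y_1$. Lemma 2 therefore gives $\|w\|_{LE}\lesssim\kappa$.

After extension by zero, we also have

$$
\Box w=\partial_\alpha(h^{\alpha\beta}\partial_\beta w)+Pw\qquad\text{on }[0,T]\times\mathbb R^4.
$$

Lemma 3, with $G^\alpha=h^{\alpha\beta}\partial_\beta w$ and $F=Pw$, gives $\|w\|_Y\lesssim\kappa$.

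Finally, $\|\partial w\|_Y\le\|w\|_{LE}$. These bounds control the part of $\mathcal E$ where $r\ge2$, and (13) controls the rest. Hence $\mathcal E\lesssim\kappa$. ∎

## 6. Proof of Theorem 1

Let $u$ be the maximal local solution, defined on $[0,T^*)$.

**The initial norm.** We first check that $\mathcal E(0)\lesssim\varepsilon$. Because the data are supported in $\{r<1\}$, it suffices to show that

$$
\|\partial_t^ju(0)\|_{H^{m+1-j}}\lesssim\varepsilon\qquad(0\le j\le m+1).
$$

For $j\le1$ this is the hypothesis. For $j\ge2$, write (1) as $\partial_t^2u=\Psi(u,\partial u,\nabla\partial u)$, where $\Psi$ is smooth near $0$ and $\Psi(0)=0$. Apply $\partial_t^{j-2}\nabla^\nu$ with $|\nu|\le m+1-j$.

The result is a sum of products of derivatives of $u$, with bounded coefficients. Each factor has at most $m+1$ derivatives, of which at most $j-1$ are in time. In each product, every factor except possibly one has at most $m-2$ derivatives. Induction on $j$ and the embedding $H^3\subset L^\infty$ give the claim.

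**Global existence.** By Proposition 4, there is a constant $C$ such that $\mathcal E(0)\le C\varepsilon$ and

$$
\mathcal E(T)\le\delta\quad\Longrightarrow\quad\mathcal E(T)\le C\big(\varepsilon+\mathcal E(T)^2\big).
$$

For small $\varepsilon$, the bound $\mathcal E(T)\le3C\varepsilon$ therefore improves to $\mathcal E(T)\le2C\varepsilon$. Since $\mathcal E$ is continuous, the latter bound holds for all $T<T^*$.

By (9), $|u|+|\partial u|+|\partial^2u|\lesssim\varepsilon$ everywhere. Integrating $\partial_tu$ in time to bound $\|u(t)\|_{L^2}$, we also get

$$
\|u(t)\|_{H^{m+1}}+\|\partial_tu(t)\|_{H^m}\lesssim(1+t)\,\varepsilon.
$$

The continuation criterion now gives $T^*=\infty$.

**Uniqueness.** Let $\tilde u$ be another smooth solution. Then $d=\tilde u-u$ has zero Cauchy and boundary data. With $P$ built from our small solution $u$, subtracting the two equations gives $|Pd|\lesssim|d|+|\partial d|$ on each compact set. The energy inequality on backward cones and Gronwall's lemma give $d=0$. ∎
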